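\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\let\hat\widehat
\let\phi\varphi
\let\epsilon\varepsilon

\title{Logarithmic decay and the overconvergence of $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

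\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. We prove that a convergent $F$-isocrystal of rank $n$ on a smooth $k$-variety is overconvergent as soon as it has $r$-log-decay for some $r<1/n$. The bound is optimal: for every $n$ we construct an $F$-isocrystal of rank $n$ on the multiplicative group over $\F_p$ which has $(1/n)$-log-decay and whose $L$-function is not rational. This settles a question of Kramer-Miller, who treated the case $n=1$. As a consequence we determine the $F$-isocrystals over the algebras of fast converging series, which replace dagger algebras in tempered geometry: they are exactly the overconvergent $F$-isocrystals. The proof combines a choice of gauge, defined by Dwork's operator $\psi$, with an a priori estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth affine variety in characteristic $p$, an $F$-isocrystal is a module with a connection and a Frobenius structure over a completion of a lifting of the variety. It is convergent if one uses the $p$-adic completion, and overconvergent if one uses the weak completion. In coordinates, the difference lies in the rate at which the coefficients of a series $\sum a_Ix^I$ tend to zero. The rate is arbitrary in the first case and exponential in the second. The finiteness of cohomology, the rationality of $L$-functions and the local monodromy theorem all belong to the overconvergent theory.

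Many natural objects lie between the two classes. Dwork and Sperber \cite{DS} found that the unit-root part of an overconvergent crystal satisfies a condition of the form
\[
|a_I|=O\bigl((\deg I)^{-c}\bigr),
\]
and Wan \cite{Wan} studied the $L$-functions of Frobenius modules with this property. We call it \emph{decay of order $c$}. It is the \emph{$r$-log-decay} of Kramer-Miller \cite{KM1,KM2,KM3}, with $r=1/c$. Kramer-Miller imposed it on both the Frobenius and the connection, and related it, for unit-root objects on curves, to the growth of ramification. A crystalline site for such objects has been proposed by D'Addezio \cite{DA}.

The same condition appears in the tempered approach to $p$-adic cohomology suggested by Scholze \cite{Sch} and developed by Bambozzi, Chiarellotto and Vanni \cite{BCV}. There the open disk is replaced by the tempered disk. It is shown in \cite{BCV} that the functions on the complement of the tempered disk at infinity are the \emph{fast converging series}, those having decay of every order. These series are therefore expected to take the place of dagger algebras for open varieties.

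Both points of view lead to the question of where, in this scale of decay conditions, overconvergence begins. Kramer-Miller proved that in rank one $r$-log-decay with $r<1$ already implies overconvergence (\cite[Proposition 1.6]{KM2} and \cite[\S4]{KM3}). He asked in \cite[\S1.2]{KM3} whether this persists in higher rank. In this article we determine the exact threshold in every rank and in every dimension:
\begin{center}
\emph{a convergent $F$-isocrystal of rank $n$ on a smooth variety\\ which has $r$-log-decay for some $r<1/n$ is overconvergent}
\end{center}
(Theorem \ref{main}), and this is false for $r=1/n$ (Theorem \ref{sharp}). In particular the answer to Kramer-Miller's question is negative in every rank $n\ge2$. We also obtain a bound which does not involve the rank: decay of order $c>1+s$ suffices, where $s$ is the difference between the largest and the smallest generic slope.

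Thus no single order of decay forces overconvergence in all ranks, but decay of every order does. More precisely, for a smooth algebra $A$ over the Witt vectors of $k$, with weak completion $A^\dagger$ and fast completion $A^\fast$, base change gives an equivalence
\[
\{F\text{-isocrystals over }A^\dagger[1/p]\}\xrightarrow{\ \sim\ }\{F\text{-isocrystals over }A^\fast[1/p]\}
\]
(Theorem \ref{fastequiv}). The ring $A^\fast$ is much larger than $A^\dagger$, and a fast converging series need not converge at any point outside the closed unit polydisk. Nevertheless the two rings carry the same $F$-isocrystals, so that everything known about overconvergent $F$-isocrystals applies to these coefficients of tempered geometry.

The arguments in rank one rely on ramification theory or on exponentiating a primitive of the connection form. Our method is modelled instead on regularity theory for gauge-invariant elliptic equations, where one first passes to a Coulomb gauge \cite{Uh}. Here the equation is the compatibility between Frobenius and connection, and the gauge condition is expressed by Dwork's operator $\psi$. That $\psi$ improves convergence goes back to Dwork, and it underlies the overconvergence of $\psi$-invariant vectors in \cite{CC}. For the Frobenius $x\mapsto x^q$, the operator $\psi$ gains a factor $q^{-c}$ on the tail of a series with decay of order $c$. Conjugation by the Frobenius matrix loses about $q^{s}$, and the passage to differential forms loses $q$. This explains the condition $c>1+s$.

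The article is organized as follows.

Section \ref{notation} fixes the notation and lists the results that we quote. In Section \ref{series} we introduce weighted norms which interpolate between decay of order $c$ and overconvergence.

Section \ref{regularity} contains the main estimate (Proposition \ref{key}). We deduce from it the theorem on the affine space and over $k((t))$. Large gaps between slopes are removed by means of the Drinfeld--Kedlaya theorem and a variant of de Jong's reverse slope filtration.

In Section \ref{completions} we study completions of smooth algebras. In Section \ref{global} we pass to arbitrary smooth varieties by pushing forward along finite \'etale maps to affine space. This technique is due to Kedlaya \cite{KeEt}, and it was also used in \cite{KM3}.

In Section \ref{optimal} we construct the examples, by deforming a unipotent $F$-isocrystal. As in Wan's examples \cite{Wan}, the obstruction is detected by the $L$-function.

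\section{Notation}\label{notation}

We use the following conventions.
\begin{itemize}
\item $k$ is a perfect field of characteristic $p$, $W=W(k)$, $K=W[1/p]$, and $\sigma$ is the Frobenius of $K$. We normalize $|p|=p^{-1}$. The norm of a matrix is the maximum of the norms of its entries. An integer inside a norm is regarded as an element of $K$, so that $\norm{qf}=q^{-1}\norm f$ if $q$ is a power of $p$.
\item A \emph{$(\phi,\nabla)$-module} over one of the rings below is a finite projective module $M$ with an integrable connection and a horizontal isomorphism $\sigma^*M\cong M$, where $\sigma$ is the chosen Frobenius lift. Its base change to the $p$-adic completion of the ring is denoted by $\hat M$.
\item Let $X$ be smooth and affine over $k$. Convergent, respectively overconvergent, $F$-isocrystals on $X$ are $(\phi,\nabla)$-modules over the $p$-adic completion, respectively the weak completion, of a lifting of $X$, with $p$ inverted \cite[\S\S2.4--2.5]{Ber}.
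\item For $M$ of rank $n$ on a connected base, $s(M)$ is the difference between the largest and the smallest generic slope. If we cut the increasing sequence of generic slopes at every gap greater than $1$, we obtain the \emph{blocks} of $M$. We let $\lambda(M)$ be the largest difference between two slopes in the same block. Thus
\[
\lambda(M)\le\min\{s(M),\,n-1\}.
\]
\end{itemize}

We quote the following results.
\begin{enumerate}
\item[(F1)] On a smooth variety, the functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite[Theorem 1.1]{KeFF}. Both categories are abelian, satisfy Zariski descent, and have compatible direct images under finite \'etale maps \cite[\S2]{KeNotes}.
\item[(F2)] Finite projective modules over the Tate algebra $K\langle x_1,\dots,x_d\rangle$ are free \cite[\S6]{KeFF}.
\item[(F3)] If two consecutive generic slopes of a convergent $F$-isocrystal on a smooth connected variety differ by more than $1$, then it splits as a direct sum of two objects whose generic slopes lie on either side of the gap \cite[Theorem 1.1.5]{DK}. The same holds over $k((t))$ (\cite[Theorem 5.2.1]{KeTh}; see also \cite[Appendix A]{KeNotes}).
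\item[(F4)] An affine $k$-scheme which admits an \'etale map to $\A^d_k$ admits a finite \'etale map to $\A^d_k$ \cite[\S5]{Ach}.
\item[(F5)] The $L$-function of an overconvergent $F$-isocrystal on a smooth variety over a finite field is rational \cite{ELS,KeFin}.
\end{enumerate}

\section{Power series with logarithmic decay}\label{series}

In this section and the next one, $\cA$ is one of the following two rings of series $f=\sum a_Ix^I$, with the Gauss norm $|f|=\sup|a_I|$ and with a degree function $\delta$ on the exponents.
\begin{itemize}
\item The Tate algebra $K\langle x_1,\dots,x_d\rangle$, with $\delta(I)=I_1+\dots+I_d$.
\item The Amice field $\cE$ of series $\sum_{i\in\Z}a_it^i$ with $a_i$ bounded and $a_i\to0$ as $i\to-\infty$. Here $d=1$, $x_1=t$ and $\delta(i)=\max(0,-i)$.
\end{itemize}
In both cases $\delta$ is subadditive, $\delta(mI)=m\delta(I)$ for $m\ge0$, and $a_I\to0$ as $\delta(I)\to\infty$. We set $\sigma(f)=\sum\sigma(a_I)x^{pI}$ and $\theta_i=x_i\,\partial/\partial x_i$.

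\begin{dfn}
For a real number $c>0$ we set
\begin{align*}
\cA^{(c)}&=\{f\in\cA: |a_I|=O((1+\delta(I))^{-c})\},\qquad \cA^\fast=\bigcap_{c>0}\cA^{(c)},\\
\cA^\dagger&=\{f\in\cA: |a_I|=O(e^{-\epsilon\delta(I)})\text{ for some }\epsilon>0\}.
\end{align*}
\end{dfn}

The ring $\cE^{(c)}$ is the ring $\cE^{r}$ of \cite{KM1} for $r=1/c$. For the Tate algebra, $\cA^\fast$ is the algebra of fast converging series of \cite{BCV}.

Fix $c$. For $L>0$, $\epsilon\ge0$ and $0\le R\le\infty$ we consider the weight and the norm
\[
\omega(u)=\omega_{L,\epsilon,R}(u)=(1+u/L)^c\,e^{\epsilon\min(u,R)},\qquad
\norm f_\omega=\sup_I|a_I|\,\omega(\delta(I)).
\]
The function $\omega$ is increasing, $\omega(0)=1$ and $\omega(u+v)\le\omega(u)\omega(v)$. Hence the elements of finite norm form a Banach algebra. We write $\norm f_L$ when $\epsilon=0$, and the corresponding algebra is $\cA^{(c)}$. If $\epsilon>0$ and $R=\infty$, the elements of finite norm lie in $\cA^\dagger$.

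Let $q=p^m$ with $m\ge1$. We put
\[
\tau=\sigma^m,\qquad \psi(f)=\sum\sigma^{-m}(a_{qI})x^I,\qquad \omega'(u)=\omega(u/q).
\]
Note that $\omega'=\omega_{qL,\epsilon/q,qR}$. The following formulas are immediate:
\begin{gather*}
\psi(\tau(f)g)=f\psi(g),\qquad \psi\theta_i=q\theta_i\psi,\qquad \norm{\theta_if}_\omega\le\norm f_\omega,\\
\norm{\psi f}_\omega\le\norm f_{\omega'}\le\norm f_\omega=\norm{\tau f}_{\omega'}.
\end{gather*}
Given $T>0$ we write $f=f^\flat+f^\sharp$, where $f^\flat$ collects the terms with $\delta(I)\le T$. We call $f^\flat$ a \emph{truncation} of $f$. It belongs to $\cA^\dagger$, and it tends to $f$ in the Gauss norm as $T\to\infty$.

\begin{lem}\label{weights}
\begin{enumerate}
\item If $f\in\cA^{(c)}$, then $\norm f_L\to|f|$ as $L\to\infty$.
\item If $f\in\cA^\dagger$, then $\norm f_{\omega_{L,\epsilon,\infty}}\to\norm f_L$ as $\epsilon\to0$.
\item If $f\in\cA^{(c)}$, then $R\mapsto\norm f_{\omega_{L,\epsilon,R}}$ is finite and continuous on $[0,\infty)$, and its supremum is its value at $R=\infty$.
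\item Given $L$ and $\kappa>q^{-c}$, there is $T$ such that $\norm{f^\sharp}_{\omega'}\le\kappa\norm{f^\sharp}_\omega$ for all $f$, $\epsilon$ and $R$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2) the weights converge uniformly on the range $\delta(I)\le T$. The remaining terms are uniformly small. In (1) they are at most $C\bigl((1+T)^{-1}+L^{-1}\bigr)^c$ with $C$ depending only on $f$, and in (2) they decay exponentially. For (3), increasing $R$ by $h$ multiplies the weight by a function with values in $[1,e^{\epsilon h}]$. For (4), we have
\[
\frac{\omega(u/q)}{\omega(u)}\le\Bigl(\frac{1+u/qL}{1+u/L}\Bigr)^c,
\]
and the right-hand side tends to $q^{-c}$ as $u\to\infty$.
\end{proof}

\begin{lem}\label{units}
Let $\cA'$ be one of $\cA^\dagger$, $\cA^{(c)}$, $\cA^\fast$.
\begin{enumerate}
\item A matrix over $\cA'$ which is invertible over $\cA$ is invertible over $\cA'$.
\item A finite projective $\cA'$-module $M$ is free, and every basis of $\hat M$ is a limit of bases of $M$.
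\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to treat $\cA^{(c)}$ and $\cA^\dagger$. Given $G$, choose a truncation $G_1$ of $G^{-1}$ with $|GG_1-1|<1$. By Lemma \ref{weights} we have $\norm{GG_1-1}_\omega<1$ for a suitable weight, with $\epsilon>0$ and $R=\infty$ in the case of $\cA^\dagger$. The geometric series then inverts $GG_1$.

(2) The module $\hat M$ is free, by (F2) or because $\cE$ is a field, and $M$ is dense in it. Elements of $M$ close enough to a basis of $\hat M$ define a map $u\colon\cA'^n\to M$ which becomes invertible over $\cA$. Approximate the inverse by a map $v\colon M\to\cA'^n$. Then $vu$ is invertible by (1). So the cokernel of $u$ is projective and vanishes after base change to $\cA$, hence it is zero.
\end{proof}

The next lemma is the linear prototype of the main estimate.

\begin{lem}\label{linear}
Let $U_1,U_2$ be matrices over $\cA^\dagger$ with $|U_1||U_2|<q^c$. If a matrix $Y$ over $\cA^{(c)}$ satisfies $\tau(Y)=U_1YU_2$, then its entries lie in $\cA^\dagger$.
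\end{lem}
\begin{proof}
Choose $\kappa>q^{-c}$ with $\kappa|U_1||U_2|<1$. By Lemma \ref{weights} there are $L$, $\epsilon>0$ and $\Lambda<\kappa^{-1}$ such that $\norm{U_1}_\omega\norm{U_2}_\omega\le\Lambda$ for every $R$. Take $T$ as in Lemma \ref{weights}(4). For $R<\infty$ we get
\[
\norm Y_\omega=\norm{\tau Y}_{\omega'}\le\Lambda\max\{\kappa\norm Y_\omega,\norm{Y^\flat}_\omega\}.
\]
Since $\norm Y_\omega$ is finite, $\norm Y_\omega\le\Lambda\norm{Y^\flat}_\omega$, and this is bounded as $R\to\infty$.
\end{proof}

\section{The regularity theorem}\label{regularity}

Let $M$ be a $(\phi,\nabla)$-module with basis $e$. We write $\phi(e)=e\Phi$ and $\nabla_{\theta_i}e=eN_i$. The matrix of $\phi^m$ is $\Phi_m=\Phi\,\sigma(\Phi)\cdots\sigma^{m-1}(\Phi)$. The compatibility between $\phi^m$ and $\nabla$ reads
\[
\theta_i\Phi_m+N_i\Phi_m=q\,\Phi_m\tau(N_i).
\]
In the basis $eG$ these matrices become $G^{-1}\Phi_m\tau(G)$ and $G^{-1}N_iG+G^{-1}\theta_iG$. Over the Tate algebra $N_i$ is divisible by $x_i$, and this division does not affect any of our decay conditions.

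\subsection{The main estimate}

In the following proposition $\Phi$ plays the role of $\Phi_m$.

\begin{pro}\label{key}
Let $\Phi\in\GL_n(\cA^{(c)})$ and let $N_1,\dots,N_d$ be matrices over $\cA^{(c)}$ such that
\begin{equation}\label{compat}
\theta_i\Phi+N_i\Phi=q\,\Phi\,\tau(N_i).
\end{equation}
Assume that $|N_i|<1$ for all $i$ and that $|\Phi||\Phi^{-1}|<q^{c-1}$. Then there is $G\in\GL_n(\cA^{(c)})$ with $|G-1|<1$ such that $G^{-1}\Phi\tau(G)$ and all the $G^{-1}N_iG+G^{-1}\theta_iG$ have entries in $\cA^\dagger$.
\end{pro}

\begin{proof}
Choose $\Lambda>|\Phi||\Phi^{-1}|$ and $\kappa>q^{-c}$ with
\[
q\Lambda\kappa<1 .
\]
Choose a truncation $\Phi_0$ of $\Phi$ with $|\Phi^{-1}\Phi_0-1|<q^{-1}$. Then $\Phi_0\in\GL_n(\cA^\dagger)$ by Lemma \ref{units}, and $|\Phi_0^{\pm1}|=|\Phi^{\pm1}|$. By Lemma \ref{weights}(1) we can fix $L$ such that
\[
\eta_0:=\norm{\Phi^{-1}\Phi_0-1}_L<q^{-1},\quad \norm{N_i}_L<1,\quad
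\norm{\Phi^{-1}}_L\norm{\Phi_0}_L<\Lambda,\quad \norm{\Phi_0^{-1}}_L\norm{\Phi_0}_L<\Lambda .
\]
Finally we fix $T$ as in Lemma \ref{weights}(4). From now on $\flat$ and $\sharp$ refer to this $T$.

\medskip\noindent
\emph{Step 1: the choice of the gauge.} Consider the map on matrices
\[
u\longmapsto\psi(\Phi^{-1}\Phi_0-1)+\psi(\Phi^{-1}u^\sharp\Phi_0)-u^\sharp u^\flat .
\]
The first term has norm at most $\eta_0$, and
\begin{equation}\label{gain}
\norm{\psi(\Phi^{-1}u^\sharp\Phi_0)}_L\le\norm{\Phi^{-1}u^\sharp\Phi_0}_{qL}\le\Lambda\kappa\norm u_L .
\end{equation}
So the map is a contraction of the ball $\norm u_L\le\eta_0$. Let $u$ be its fixed point, and put $G=1+u^\sharp$ and $b=u^\flat$. The fixed point equation says that
\[
\psi(\Phi^{-1}G\Phi_0)=1+u+u^\sharp u^\flat=G(1+b).
\]
Let $\tilde\Phi=G^{-1}\Phi\tau(G)$, and define $V$ by
\[
1+V=\tilde\Phi^{-1}\Phi_0=\tau(G)^{-1}\Phi^{-1}G\Phi_0 .
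\]
Then $\psi(V)=b$. We have $\norm{\tau(G)^{-1}-1}_{qL}\le\eta_0$, and \eqref{gain} gives $\norm{\Phi^{-1}G\Phi_0-1}_{qL}\le\eta_0$. Hence $\norm V_{qL}\le\eta_0$. The transformed connection matrices have $\norm\cdot_L$-norm at most $\max\{\norm{N_i}_L,\eta_0\}$.

We now denote the transformed matrices again by $\Phi$ and $N_i$, keeping the same $\Phi_0$. They satisfy \eqref{compat} and
\begin{equation}\label{gauge}
\Phi^{-1}\Phi_0=1+V,\qquad \psi(V)=b=b^\flat,\qquad \norm V_{qL}<q^{-1},\qquad\norm b_L<1,\qquad\norm{N_i}_L<1 .
\end{equation}
We will show that $V$ and the $N_i$ have entries in $\cA^\dagger$. This suffices, since $\Phi=\Phi_0(1+V)^{-1}$.

\medskip\noindent
\emph{Step 2: the equations.} By \eqref{compat} we have $\theta_i(\Phi^{-1})=\Phi^{-1}N_i-q\tau(N_i)\Phi^{-1}$. Differentiating $1+V=\Phi^{-1}\Phi_0$ we obtain
\begin{equation}\label{eqV}
\theta_iV+q[\tau(N_i),V]=(1+V)E_i,
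\end{equation}
where $E_i=\Phi_0^{-1}N_i\Phi_0+\Phi_0^{-1}\theta_i\Phi_0-q\tau(N_i)$. We decompose
\begin{equation}\label{eqE}
E_i=E_i^0+\Phi_0^{-1}N_i^\sharp\Phi_0-q\tau(N_i^\sharp),\qquad
E_i^0=\Phi_0^{-1}N_i^\flat\Phi_0+\Phi_0^{-1}\theta_i\Phi_0-q\tau(N_i^\flat).
\end{equation}
The entries of $E_i^0$ lie in $\cA^\dagger$. Applying $\psi$ to \eqref{eqV} gives
\begin{equation}\label{eqN}
qN_i^\sharp=\psi\bigl(\Phi_0^{-1}N_i^\sharp\Phi_0+E_i^0+VE_i\bigr)-q\theta_ib-q[N_i,b].
\end{equation}

By \eqref{gauge} and \eqref{eqV} we have $\norm{E_i}_{qL}\le\norm V_{qL}<q^{-1}$. The last two terms in the decomposition of $E_i$ also have $\norm\cdot_{qL}$-norm less than $q^{-1}$, because $\Lambda\kappa<q^{-1}$ and $\norm{N_i^\sharp}_L<1$. Hence $\norm{E_i^0}_{qL}<q^{-1}$. The matrices $b$, $N_i^\flat$, $E_i^0$ and $\Phi_0^{\pm1}$ are all overconvergent. By Lemma \ref{weights}(2) there are therefore $\epsilon>0$ and $0<\eta<1$ such that, for $\omega=\omega_{L,\epsilon,R}$ and \emph{every} $R$,
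\begin{equation}\label{data}
\norm b_\omega\le\eta,\qquad\norm{N_i^\flat}_\omega\le\eta,\qquad\norm{E_i^0}_{\omega'}\le\eta/q,\qquad\norm{\Phi_0^{-1}}_\omega\norm{\Phi_0}_\omega\le\Lambda .
\end{equation}

\medskip\noindent
\emph{Step 3: the a priori estimate.} For $R<\infty$ put
\[
\nu=\max_i\norm{N_i^\sharp}_\omega,\qquad v=\norm V_{\omega'} .
\]
We claim that
\begin{equation}\label{claim}
\max\{\nu,v\}<1\quad\Longrightarrow\quad\max\{\nu,v\}\le\eta .
\end{equation}
Assume that $\nu,v<1$. Then $\norm{N_i}_\omega<1$. By Lemma \ref{weights}(4), \eqref{eqE} and \eqref{data},
\[
\norm{\Phi_0^{-1}N_i^\sharp\Phi_0}_{\omega'}\le\Lambda\kappa\nu,\qquad\norm{E_i}_{\omega'}\le q^{-1}\max\{\eta,\nu\}.
\]
Taking $\norm\cdot_\omega$ in \eqref{eqN} and multiplying by $q$, we find
\[
\nu\le\max\{q\Lambda\kappa\,\nu,\ \eta,\ v\nu\}.
\]
Since $q\Lambda\kappa<1$ and $v<1$, it follows that $\nu\le\eta$.

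Now \eqref{eqV} gives $\norm{\theta_iV}_{\omega'}\le q^{-1}\max\{\eta,v\}$ for all $i$. If $I\notin q\Z^d$, then $|I_i|\ge p/q$ for some $i$, and $\theta_i$ multiplies $x^I$ by $I_i$. So the part of $V$ supported outside $q\Z^d$ has norm at most $p^{-1}\max\{\eta,v\}$. The remaining part of $V$ is $\tau\psi(V)=\tau(b)$, which has norm at most $\eta$. Thus $v\le\max\{\eta,v/p\}$, so that $v\le\eta$. This proves \eqref{claim}.

By Lemma \ref{weights}(3), $\max\{\nu,v\}$ is a continuous function of $R\in[0,\infty)$. It is less than $1$ at $R=0$ by \eqref{gauge}, and it takes no value in $(\eta,1)$ by \eqref{claim}. Hence it is at most $\eta$ for all $R$. Letting $R\to\infty$, we conclude that $N_i^\sharp$ and $V$ have entries in $\cA^\dagger$.
\end{proof}

\subsection{Slopes}

We recall how the generic slopes control the Gauss norm of $\Phi_m$.

\begin{lem}\label{slopes}
If the generic slopes of $M$ lie in $[\alpha,\alpha']$, then $|\Phi_m|=O(p^{-m\alpha})$ and $|\Phi_m^{-1}|=O(p^{m\alpha'})$ as $m\to\infty$.
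\end{lem}
\begin{proof}
Let $k'$ be an algebraically closed field containing the reduction of the unit ball of $\cA$. The Frobenius lift gives an isometric and Frobenius equivariant embedding $\cA\to W(k')[1/p]$. By the Dieudonn\'e--Manin theorem, over the latter field $M$ is a direct sum of standard isoclinic objects. The estimates hold in their standard bases, and a fixed change of basis only affects the constants.
\end{proof}

\begin{thm}\label{descent}
Let $M$ be a $(\phi,\nabla)$-module over $\cA^{(c)}$ with $c>1+s(M)$. Then there is a unique $(\phi,\nabla)$-module $M^\dagger\subset M$ over $\cA^\dagger$ such that $M=M^\dagger\otimes_{\cA^\dagger}\cA^{(c)}$.
\end{thm}
\begin{proof}
Let $e$ be a basis of $M$ (Lemma \ref{units}). In the basis $\phi^j(e)$ the connection matrices are $p^j\sigma^j(N_i)$, so we may assume that $|N_i|<1$. By Lemma \ref{slopes} there is $m$ such that $|\Phi_m||\Phi_m^{-1}|<q^{c-1}$ for $q=p^m$. Proposition \ref{key} gives a basis in which $\Phi_m$ and the $N_i$ have entries in $\cA^\dagger$, and in which this inequality still holds. Computing $\Phi_{m+1}$ in two ways we get $\tau(\Phi)=\Phi_m^{-1}\Phi\,\sigma(\Phi_m)$. So $\Phi$ has entries in $\cA^\dagger$ by Lemma \ref{linear}, and it is invertible over $\cA^\dagger$ by Lemma \ref{units}.

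Suppose that $e$ and $eY$ are bases of $M$ in which $\phi$ has overconvergent matrices $\Phi$ and $\Phi'$. Then $\tau(Y)=\Phi_m^{-1}Y\Phi'_m$, and $|\Phi_m^{-1}||\Phi'_m|<q^c$ for $m$ large. Lemmas \ref{linear} and \ref{units} show that $Y\in\GL_n(\cA^\dagger)$. This proves uniqueness.
\end{proof}

To replace $s(M)$ by $\lambda(M)$ we have to separate the blocks without losing decay. The following lemma is an analogue of the overconvergence of de Jong's reverse slope filtration \cite[Proposition 5.5]{dJ}.

\begin{lem}\label{reverse}
Let $M$ be a $(\phi,\nabla)$-module over $\cA^{(c)}$. Suppose that $\hat M=M_1\oplus M_2$ as a $(\phi,\nabla)$-module, and that every generic slope of $M_1$ is greater than every generic slope of $M_2$. Then $M_1$ and $M_2$ both come from $(\phi,\nabla)$-modules over $\cA^{(c)}$.
\end{lem}
\begin{proof}
Choose bases of $M_1$ and $M_2$. By Lemma \ref{slopes} there is $m$ such that the matrices $\Phi^{(1)},\Phi^{(2)}$ of $\phi^m$ satisfy $|\Phi^{(1)}||(\Phi^{(2)})^{-1}|<1$. Approximate the union of the two bases by a basis $e$ of $M$. Let $\Psi=(\Psi_{ab})_{1\le a,b\le2}$ be the inverse of the matrix of $\phi^m$ in the basis $e$, written in blocks. If the approximation is close enough, then $\Psi_{11}$ is invertible,
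\begin{equation}\label{blocks}
|\Psi_{ab}||\Psi_{11}^{-1}|<1\qquad\text{for }(a,b)\ne(1,1),
\end{equation}
and $M_1$ is spanned by $e\binom1Z$ for a matrix $Z$ over $\cA$ with $|Z|\le1$.

The stability of $M_1$ under $\phi^m$ means that $\tau(Z)(\Psi_{11}+\Psi_{12}Z)=\Psi_{21}+\Psi_{22}Z$. Multiplying by $\Psi_{11}^{-1}$ and applying $\psi$, we get
\[
Z=\psi(\Psi_{21}\Psi_{11}^{-1})+\psi(\Psi_{22}Z\Psi_{11}^{-1})-Z\,\psi(\Psi_{12}Z\Psi_{11}^{-1}).
\]
By \eqref{blocks} the right-hand side is a contraction of the closed unit ball for the Gauss norm. By Lemmas \ref{weights} and \ref{units}, it is also a contraction of the closed unit ball for $\norm\cdot_L$ when $L$ is large. The two fixed points coincide, so $Z$ has entries in $\cA^{(c)}$. In the basis $e\left(\begin{smallmatrix}1&0\\Z&1\end{smallmatrix}\right)$ of $M$ the matrices of $\phi$ and $\nabla$ are block triangular. Their diagonal blocks define $M_1$ and $\hat M/M_1\cong M_2$.
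\end{proof}

\begin{thm}\label{local}
Let $M$ be a $(\phi,\nabla)$-module of rank $n$ over $\cA^{(c)}$. If $c>1+\lambda(M)$, in particular if $c>n$, then $\hat M$ comes from a $(\phi,\nabla)$-module over $\cA^\dagger$.
\end{thm}
\begin{proof}
We use induction on the number of blocks. If there is only one, then $\lambda(M)=s(M)$ and Theorem \ref{descent} applies. Otherwise (F3) splits $\hat M$ along a gap between two blocks. By Lemma \ref{reverse} both summands come from $\cA^{(c)}$, and their blocks are blocks of $M$.
\end{proof}

\begin{cor}\label{localfast}
Base change from $\cA^\dagger$ to $\cA^\fast$ is an equivalence on $(\phi,\nabla)$-modules.
\end{cor}
\begin{proof}
Let $M$ be defined over $\cA^\fast$. For each $c>1+s(M)$, Theorem \ref{descent} gives an overconvergent model of $M\otimes\cA^{(c)}$, and by uniqueness it does not depend on $c$. The matrix comparing one of its bases with a basis of $M$ is therefore invertible over every $\cA^{(c)}$, hence over $\cA^\fast$. This proves essential surjectivity. The matrix of a morphism between overconvergent objects satisfies an equation $\tau(Y)=(\Phi'_m)^{-1}Y\Phi_m$, so full faithfulness follows from Lemma \ref{linear} with $c$ large.
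\end{proof}

\section{Completions of smooth algebras}\label{completions}

In this section we extend the decay conditions to smooth algebras. Let $A$ be a smooth $W$-algebra such that $A/pA$ is a domain, and let $\hat A$ be its $p$-adic completion. Fix a finite family $y=(y_l)$ of generators of $A$. For $f\in\hat A$ and $j\ge1$, let $\deg_jf\ge0$ be the least degree of a polynomial in $y$ over $W$ which is congruent to $f$ modulo $p^j$.

\begin{dfn}
We set
\[
A^\dagger=\{f:\deg_jf=O(j)\},\qquad A^{(c)}=\{f:\deg_jf=O(p^{j/c})\},\qquad A^\fast=\bigcap_{c>0}A^{(c)} .
\]
A subscript $K$ means that $p$ is inverted.
\end{dfn}

These are subrings of $\hat A$ which do not depend on $y$, and they are stable under the derivations of $A$. For $A=W[x_1,\dots,x_d]$ we recover, after inverting $p$, the subrings of the Tate algebra of Section \ref{series}.

\begin{lem}\label{basic}
\begin{enumerate}
\item There is a constant $C$ such that, for all $f\in\hat A$, we have $\deg_jf\le\deg_{j+1}(pf)+C$, and $f=\sum_{j\ge0}p^jP_j(y)$ for polynomials $P_j$ with $\deg P_j\le\deg_{j+1}f+Cj$.
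\item Given a finite subset of $A^\dagger$, there is a constant $C$ such that every product $f$ of $D$ of its elements satisfies $\deg_jf\le C(D+j)$.
\item Let $g_1,\dots,g_h\in A\setminus pA$ generate the unit ideal modulo $p$. If $f\in\hat A$ lies in $A[1/g_l]^{(c)}$ for every $l$, then $f\in A^{(c)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose relations among the $y_l$ over $W$ whose reductions form a Gr\"obner basis, for an order refining the degree, of the ideal of relations in $A/pA$. Let $P$ be a polynomial of degree at most $D$ with $P(y)\in pA$. Subtracting multiples of these relations, we find $P(y)=pP'(y)$ with $\deg P'\le D+C$, where $C$ depends only on the relations. This gives the first assertion. For the second, apply this division $j$ times to the difference of polynomials of least degree representing $f$ modulo $p^{j+1}$ and modulo $p^j$.

(2) By (1) each factor can be written as $\sum p^iP_i(y)$ with $\deg P_i\le C(i+1)$. Now expand the product modulo $p^j$.

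(3) Let $D=D_j\ge j$ be an integer bounding $\deg_jf$ in all the algebras $A[1/g_l]$, with $D_j=O(p^{j/c})$. The map $A/p^j\to A[1/g_l]/p^j$ is injective, so $\deg_j(g_l^Df)=O(D)$ in $\hat A$. Choose $u=\sum a_lg_l\equiv1\pmod p$ with $a_l\in A$. Then $u^{hD}=\sum a_l'g_l^D$, where the $a'_l$ are polynomials in $y$ of degree $O(D)$. The geometric series shows that $u^{-1}\in A^\dagger$, so $\deg_ju^{-hD}=O(D)$ by (2). Since $f=u^{-hD}\sum a'_lg_l^Df$, we get $\deg_jf=O(D)$.
\end{proof}

\begin{rmk}
By (1), $A^\dagger$ is the weak completion of Monsky and Washnitzer, and $A^\fast$ is the image of the ring of integral fast converging series in the generators. Also $A_K^{(c)}\cap\hat A=A^{(c)}$, and therefore $A^\fast_K=\bigcap_cA_K^{(c)}$. By (2), a homomorphism $A^\dagger\to B^\dagger$, linear or $\sigma$-semilinear, sends $A^{(c)}$ to $B^{(c)}$ after completion. In particular, every Frobenius lift on $A^\dagger$ acts on $A^{(c)}$ and on $A^\fast$.
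\end{rmk}

\begin{lem}\label{finite}
Let $B$ be a smooth algebra as above, and let $A_0=W[x_1,\dots,x_d]\to B$ be a homomorphism which is finite \'etale modulo $p$. Then there are $b_1,\dots,b_h\in B$ which form a basis of $\hat B$ over $\hat A_0$, of $B^{(c)}$ over $A_0^{(c)}$, and of $B^\dagger$ over $A_0^\dagger$.
\end{lem}
\begin{proof}
By the Quillen--Suslin theorem $B/pB$ is free over $k[x]$. Lifts $b_i$ of a basis form a basis of $\hat B$ over $\hat A_0$. Let $y$ be generators of $B$. Each of the finitely many elements $1$ and $y_lb_i$ can be written in $B$ as
\[
\sum_{i'}a_{i'}(x)b_{i'}+pH(y)
\]
with polynomials $a_{i'}$ and $H$ of degree at most some constant $C$.

We rewrite a monomial $y^J$ of degree $D$ by means of these relations. To a term $p^ex^Iy^{J'}$ we apply the relation for $1$. To a term $p^ex^Iy^{J'}b_i$ with $J'\ne0$ we apply the relation for one of the $y_lb_i$. Each resulting term either gains a factor $p$ and at most $C$ factors $y_l$, or contains some $b_{i'}$ and has gained degree at most $C$ in $x$. In the latter case it has lost a factor $y_l$, unless the relation for $1$ was used. That relation is used only at the start and after a gain of $p$. So, modulo $p^j$, every branch of the process ends after $O(D+j)$ steps.

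It follows that the coordinates of any $f\in\hat B$ in the basis $(b_i)$ have $\deg_j$ bounded by a constant times $\deg_jf+j$. Thus $B^{(c)}\subset\bigoplus A_0^{(c)}b_i$, and likewise for $B^\dagger$. The opposite inclusions are clear.
\end{proof}

\section{Overconvergence on smooth varieties and fast $F$-isocrystals}\label{global}

\begin{dfn}
A convergent $F$-isocrystal $\cM$ on a smooth connected $k$-variety $X$ has \emph{decay of order $c$}, or \emph{$r$-log-decay} with $r=1/c$, if the following holds. The variety $X$ is covered by open subsets $\Spec A/pA$, with $A$ as in Section \ref{completions}, on each of which $\cM$ comes from a $(\phi,\nabla)$-module over $A_K^{(c)}$, for some Frobenius lift on $A^\dagger$.
\end{dfn}

No compatibility is required between the liftings or between the modules on the different open subsets. An overconvergent $F$-isocrystal has decay of every order.

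Let $M$ be a $(\phi,\nabla)$-module over $A^{(c)}_K$, with Frobenius lift $\sigma$. By (F4), $\Spec A/pA$ is covered by finitely many open subsets $U=\Spec B/pB$, with $B=A[1/g]$, which admit a finite \'etale map $f\colon U\to\A^d_k$. We lift $f$ to a map $A_0=W[x_1,\dots,x_d]\to B$, and we put $M_B=M\otimes B_K^{(c)}$. The lift $\sigma$ extends to $B^\dagger$, but it need not agree with the standard lift on $A_0$. The next lemma deals with this point.

\begin{lem}\label{push}
The direct image $f_*(\hat M|_U)$, realized with the standard Frobenius lift $x_i\mapsto x_i^p$, comes from a $(\phi,\nabla)$-module over $A_{0,K}^{(c)}$ whose underlying module is $M_B$.
\end{lem}
\begin{proof}
By Lemmas \ref{finite} and \ref{units}, $M_B$ is a finite free $A_{0,K}^{(c)}$-module, say with basis $e$. The $dx_i$ form a basis of $B^\dagger\otimes_B\Omega^1_{B/W}$, so $M_B$ is stable under the operators $\nabla_i$ dual to them. Write $\nabla^Ie=eG_I$. The Frobenius $\phi_0$ relative to the standard lift is given by Taylor's formula:
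\begin{equation}\label{taylor}
\phi_0(e)=\phi(e)\sum_Iz^I\sigma(H_I),\qquad z_i=\frac{x_i^p-\sigma(x_i)}p\in B^\dagger,\qquad H_I=\frac{p^{\delta(I)}G_I}{I!}.
\end{equation}
It suffices to show that the sum has entries in $B_K^{(c)}$. Indeed, the matrix of $\phi_0$ then has entries in $A_{0,K}^{(c)}$, and it is invertible over this ring by Lemma \ref{units}.

Let $G_{i,l}$ be the matrix of $\nabla_i^l$, and put $\rho=p^{-1/(p-1)}$. The divided powers of $\partial/\partial x_i$ do not increase $\norm\cdot_L$. By the Leibniz rule, the operator norm of $\nabla_i^h$ for $\norm\cdot_L$ is therefore at most
\[
|h!|\,\max_{l\le h}\norm{G_{i,l}/l!}_L .
\]
Since $f_*(\hat M|_U)$ is a convergent isocrystal, $|G_{i,l}/l!|$ grows subexponentially in $l$. Moreover $|h!|^{1/h}\to\rho$. So we can choose first $h$, and then $L$ by Lemma \ref{weights}(1), such that this operator norm is at most $(p^{1/2}\rho)^h$ for all $i$. As $|I!|\ge\rho^{\delta(I)}$, there is an integer $a\ge0$ such that
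\[
\norm{p^aH_I}_L\le p^{-\delta(I)/2}\qquad\text{for all }I.
\]
Thus $p^aH_I$ is integral, it vanishes modulo $p^j$ if $\delta(I)\ge2j$, and modulo $p^j$ it is a polynomial of degree at most $Lp^{j/c}$. Hence $p^a$ times the sum in \eqref{taylor} is, modulo $p^j$, a $W$-linear combination of products of $O(p^{j/c})$ elements of the finite set $\{z_i,\sigma(x_i)\}\subset B^\dagger$. We conclude by Lemma \ref{basic}(2).
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $X$ be a smooth connected variety over $k$, and let $\cM$ be a convergent $F$-isocrystal of rank $n$ on $X$ with decay of order $c$. If $c>1+\lambda(\cM)$, then $\cM$ is overconvergent. This applies in particular if $c>n$, or if $c>1+s(\cM)$.
\end{thm}
\begin{proof}
Let $f\colon U\to\A^d_k$ be as above. The direct image $f_*(\cM|_U)$ has the same set of generic slopes as $\cM$, hence the same invariant $\lambda$. By Lemma \ref{push} and Theorem \ref{local}, it is overconvergent. Now $\cM|_U$ is a direct summand of $f^*f_*(\cM|_U)$, and the corresponding projector is overconvergent by (F1). So $\cM|_U$ is overconvergent. The subsets $U$ cover $X$. By (F1) again, the identifications on their intersections are overconvergent, and the overconvergent objects glue.
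\end{proof}

\begin{thm}\label{fastequiv}
Let $A$ be as in Section \ref{completions}, with a Frobenius lift on $A^\dagger$.
\begin{enumerate}
\item A $(\phi,\nabla)$-module $M$ over $A_K^{(c)}$ with $c>1+s(M)$ descends uniquely to $A_K^\dagger$.
\item Base change is an equivalence from the category of overconvergent $F$-isocrystals on $\Spec A/pA$ to the category of $(\phi,\nabla)$-modules over $A_K^\fast$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem \ref{main} and (F1), $\hat M$ contains a unique overconvergent model $M^\dagger$. We have to show that $M=M^\dagger\otimes A_K^{(c)}$ inside $\hat M$. For each $B$ as above, Lemma \ref{push} and Theorem \ref{descent} give a model of $M_B$ over $A_{0,K}^\dagger$. This model and $M^\dagger\otimes B^\dagger_K$ are both overconvergent models of $f_*(\hat M|_U)$, so they coincide by (F1). By Lemma \ref{finite} we get $M_B=M^\dagger\otimes B_K^{(c)}$. Lemma \ref{basic}(3) shows that a finite projective $A_K^{(c)}$-module consists exactly of those elements of its completion which lie in its base change to each $B_K^{(c)}$. The equality follows.

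(2) The functor $M\mapsto\hat M$ on modules over $A_K^\fast$ is faithful, so full faithfulness follows from (F1). If $M$ is defined over $A_K^\fast$, then (1) gives $M\otimes A_K^{(c)}=M^\dagger\otimes A_K^{(c)}$ inside $\hat M$ for all large $c$. Taking the intersection over $c$, we obtain $M=M^\dagger\otimes A_K^\fast$.
\end{proof}

\begin{cor}
Let $X$ be a smooth connected variety over $k$.
\begin{enumerate}
\item If $k$ is finite, an $F$-isocrystal of rank $n$ on $X$ with $r$-log-decay for some $r<1/n$ has a rational $L$-function.
\item A continuous representation of $\pi_1(X)$ on a finite-dimensional $\Q_p$-vector space is potentially unramified at infinity if and only if its unit-root $F$-isocrystal has $r$-log-decay for some $r<1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{main} and (F5). For (2) we have $s=0$. By a theorem of Tsuzuki \cite{Ts} (see also \cite[\S3]{KeNotes}), the overconvergent unit-root objects correspond exactly to the potentially unramified representations.
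\end{proof}

\section{Optimality of the bound}\label{optimal}

In this section $k=\F_p$, and we use the lifting $\Z_p[x,x^{-1}]$ of $\mathbf G_m$ with $\sigma(x)=x^p$. We take $q=p$ in the definition of $\psi$, and we write $\theta=x\,d/dx$.

\begin{thm}\label{sharp}
For every $n\ge1$ there is a convergent $F$-isocrystal of rank $n$ on $\mathbf G_{m,\F_p}$ which has decay of order $n$ and whose $L$-function is not rational. It is not overconvergent. Moreover, its localization at $x=\infty$ is defined over $\cE^{(n)}$, but does not come from $\cE^\dagger$.
\end{thm}

Let $E_{ab}$ denote the elementary matrices, and put
\[
D=\mathrm{diag}(1,p,\dots,p^{n-1}),\qquad S=\sum_{a=1}^{n-1}E_{a,a+1}.
\]
Then $SD=pDS$, so the pair $(\Phi,N)=(D,S)$ defines an $F$-isocrystal, which we are going to deform. Let $\mathcal B$ be the Banach space of series $Z=\sum_{i\ge1}Z_ix^i$, with coefficients $n\times n$ matrices over $\Q_p$, such that
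\[
\norm Z=\sup_i\,i^n|Z_i|<\infty .
\]
It satisfies $\norm{ZZ'}\le2^n\norm Z\norm{Z'}$. We look for
\[
\Phi=(1+\beta)D,\qquad N=S+\gamma,\qquad\beta,\gamma\in\mathcal B.
\]
With the notation $F(Z)=pD\sigma(Z)D^{-1}$, the relation $\theta\Phi+N\Phi=p\Phi\sigma(N)$ becomes
\begin{equation}\label{deform}
\mathcal L(\beta,\gamma):=\theta\beta+[S,\beta]+\gamma-F(\gamma)=\beta F(\gamma)-\gamma\beta .
\end{equation}

\begin{lem}\label{rightinverse}
The bounded operator $\mathcal L\colon\mathcal B^2\to\mathcal B$ has a bounded linear right inverse $\mathcal R$. For every $i\ge1$ prime to $p$, its kernel contains the element
\[
\xi_i=\Bigl(-x^i(i+\ad S)^{-1}E_{n1},\ \sum_{j\ge0}p^{nj}x^{ip^j}E_{n1}\Bigr).
\]
\end{lem}
\begin{proof}
Put $F'(Z)=p^{-1}D^{-1}\psi(Z)D$, so that $F'F=1$. On the entry $(a,b)$, the operators $F$ and $F'$ act as $p^{1+a-b}\sigma$ and $p^{-1-a+b}\psi$. We have $\norm{\sigma Z}=p^n\norm Z$ and $\norm{\psi Z}\le p^{-n}\norm Z$. Hence $F$ is an isometry on the entry $(n,1)$, while $F'$ has norm at most $p^{-1}$ on every other entry.

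Given $Z\in\mathcal B$, define $\gamma$ to be $\sum_{j\ge0}F^jZ$ on the entry $(n,1)$ and $-\sum_{j\ge1}F'^jZ$ on the other entries. The first sum is finite in each degree and the second converges in norm, so $\norm\gamma\le\norm Z$. By construction $F'(Z-\gamma+F\gamma)=0$, that is, $Z-\gamma+F\gamma$ involves only exponents $i$ prime to $p$. For such $i$ the operator $i+\ad S$ is invertible over $\Z_p$. So we can put $\beta=(\theta+\ad S)^{-1}(Z-\gamma+F\gamma)$, and this defines $\mathcal R$.

Finally, $1-F$ sends the second component of $\xi_i$ to $x^iE_{n1}$, whence $\mathcal L(\xi_i)=0$.
\end{proof}

Let $Q(z)$ denote the right-hand side of \eqref{deform} for $z=(\beta,\gamma)$. It is a bounded quadratic map. For $\xi$ in a sufficiently small closed ball $\mathbf B$ about the origin of $\ker\mathcal L$, the equation $z=\xi+\mathcal RQ(z)$ has a unique small solution $z(\xi)$. Iteration expresses it as a power series $z(\xi)=\xi+O(\xi^2)$, which converges uniformly on $\mathbf B$. It solves \eqref{deform}, and we may assume that $|\beta|<1$. We obtain in this way $F$-isocrystals $\cM_\xi$, for $\xi\in\mathbf B$, of rank $n$ and with decay of order $n$.

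The $L$-function of $\cM_\xi$ is $\exp\bigl(\sum_{m\ge1}s_m(\xi)T^m/m\bigr)$, where
\[
s_m(\xi)=\sum_{\zeta^{p^m-1}=1}\tr\bigl(\Phi(\zeta)\Phi(\zeta^p)\cdots\Phi(\zeta^{p^{m-1}})\bigr)\in\Q_p .
\]
Each $s_m$ is given by a uniformly convergent power series on $\mathbf B$.

\begin{lem}\label{independent}
For every $h$, the image of the map $(s_1,\dots,s_h)\colon\mathbf B\to\Q_p^h$ contains a non-empty open set.
\end{lem}
\begin{proof}
By the cyclicity of the trace, the differential of $s_m$ at $0$ is
\[
(\beta,\gamma)\longmapsto m\sum_{\zeta^{p^m-1}=1}\tr(\beta(\zeta)D^m).
\]
In the expansion $(i+\ad S)^{-1}E_{n1}=\sum_{j\ge0}(-1)^ji^{-j-1}(\ad S)^jE_{n1}$, only the term $j=n-1$ has diagonal entries. We have
\[
(\ad S)^{n-1}E_{n1}=\sum_{l=0}^{n-1}(-1)^l\binom{n-1}lE_{l+1,l+1},
\]
and the trace of the product of this matrix with $D^m$ is $(1-p^m)^{n-1}$. Therefore
\[
ds_m(\xi_i)=\begin{cases}-m\,(p^m-1)^n\,i^{-n}&\text{if }p^m-1\text{ divides }i,\\0&\text{otherwise.}\end{cases}
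\]
For $i=p^l-1$ this is non-zero exactly when $m$ divides $l$. The matrix $\bigl(ds_m(\xi_{p^l-1})\bigr)_{1\le m,l\le h}$ is thus triangular and invertible. We conclude by the inverse function theorem, applied on the span of these $h$ vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider the Hankel determinant $\Delta_h=\det(s_{a+b-1})_{1\le a,b\le h}$. It is a non-zero polynomial in $s_1,\dots,s_{2h-1}$. By Lemma \ref{independent} there is $\xi'\in\mathbf B$ with $\Delta_h(\xi')\ne0$. For any $\xi\in\mathbf B$, the function $u\mapsto\Delta_h(\xi+u(\xi'-\xi))$ on $\Z_p$ is a non-zero restricted power series, so it has finitely many zeros. Hence the zero set of $\Delta_h$ is closed and nowhere dense in $\mathbf B$.

By Baire's theorem there is $\xi\in\mathbf B$ such that $\Delta_h(\xi)\ne0$ for all $h$. The sequence $s_m(\xi)$ then satisfies no linear recurrence, even for large $m$. So the $L$-function of $\cM_\xi$ is not rational, and $\cM_\xi$ is not overconvergent by (F5).

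For the last assertion put $t=x^{-1}$. The matrices $\Phi$ and $N$ have entries in $\cE^{(n)}$. Suppose that some $G\in\GL_n(\cE)$ transforms them into matrices over $\cE^\dagger$. Multiplying $G$ on the right by an element of $\GL_n(\cE^\dagger)$, we may assume that $|G-1|<1$. The decomposition of the unit ball of $\cE$ as $x\Z_p\langle x\rangle\oplus\Z_p[[t]]$ gives, by successive approximation, a factorization
\[
G=G_-G_+,\qquad G_-\in\GL_n(\Z_p\langle x\rangle),\quad G_+\in\GL_n(\Z_p[[t]]).
\]
Since $G_+\in\GL_n(\cE^\dagger)$, the transforms of $\Phi$ and $N$ by $G_-$ have entries in $\Q_p\langle x\rangle\cap\cE^\dagger$. This is the ring of overconvergent series in $x$. So $\cM_\xi$ is overconvergent, a contradiction.
\end{proof}

\begin{rmk}
Theorems \ref{main} and \ref{sharp} force $\lambda(\cM_\xi)=n-1$. Thus the condition $c>1+\lambda$ cannot be weakened for any integral value of $\lambda$. We do not know whether it is optimal for the other values.
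\end{rmk}

\end{document}
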